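# A short proof of Li's theorem on non-uniqueness in planar site percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that site percolation on a planar graph with countably many classes of ends has infinitely many infinite clusters for all $p\in(p_c,1-p_c)$. She also showed that this can fail with uncountably many classes, even when the minimum degree is at least 7. We give a short, self-contained proof of all parts of her theorem. In the positive part, Lévy's zero–one law replaces the differential inequalities and the sprinkling. The counterexample is new, has $p_c=0$, and needs only one Peierls estimate.

## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite, simple planar graph. Under $\mathbb P_p$, vertices are open independently with probability $p$. Let $N$ be the number of infinite open clusters, and put
$$p_c=\inf\{p:\mathbb P_p(N\ge1)>0\},\qquad p_u=\inf\{p:\mathbb P_p(N=1)>0\}.$$

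Fix a *Freudenthal embedding*, that is, a topological embedding in $\mathbb S^2$ of $G$ together with its ends (for existence, see [8]). The ends form a compact set $\mathcal A$, disjoint from the drawing of $G$, and $\mathcal A$ is the set of accumulation points of $V$. A sequence of vertices converges to an end $a$ if and only if, for every finite $S\subset V$, it eventually lies in the component $a(S)$ of $G-S$ that belongs to $a$.

Two ends are *equivalent* if no cycle of $G$ separates them in $\mathbb S^2$. Let $\mathcal F$ be the set of equivalence classes. Let $L$ be the random set of ends to which some open ray converges, and put
$$p_{c,F}=\inf\{p:\mathbb P_p(L\cap F\neq\emptyset)=1\},\qquad p_*=\inf_{F\in\mathcal F}p_{c,F},$$
$$A_1(p)=\{a\in\mathcal A:\mathbb P_p(a\in L)=1\}.$$

**Theorem 1 (Li [7]).**

- **(i)** If $\frac12<p<1-p_*$, then $N=\infty$ a.s. Moreover, $p_u\ge 1-p_*$.
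- **(ii)** If $\mathcal F$ is countable, then $p_*=p_c$, and $N=\infty$ a.s. for every $p\in(p_c,1-p_c)$. In particular, $p_u\ge1-p_c$.
- **(iii)(a)** If $\mathbb P_p(L\not\subseteq A_1(p))=1$, then $N=\infty$ a.s.
- **(iii)(b)** There is such a graph with minimum degree at least 7, uncountably many classes, $p_c<\frac12$ and $p_u<1-p_c$. For some $p\in(\frac12,1-p_c)$ it satisfies $\mathbb P_p(1\le N<\infty)=1$ and $\mathbb P_p(N=1)>0$.

In [7], part (iii)(a) has extra hypotheses on $\mathcal F$ and $p$, which we do not need.

### Previous work

Benjamini and Schramm [2] conjectured that a planar graph of minimum degree at least 7 has $p_c<\frac12$, and has $N=\infty$ throughout $(p_c,1-p_c)$. For graphs drawn in the plane without accumulation points, Haslegrave and Panagiotis [5] proved the first assertion and Li [6] proved the second. Glazman, Harel and Zelesko [3] proved that $N\in\{0,\infty\}$ a.s. on every locally finite planar graph when $p\le\frac12$.

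The only proof of Theorem 1 that I know is that of [7]. Its positive part uses [3], a cutset characterisation of $p_{c,F}$, differential inequalities on doubly truncated graphs, a pruned boundary construction, and sprinkling. Its counterexample is a doubled, triangulated tree of strips, analysed with decay estimates from [6] and the BK inequality.

### What is new

We derive Theorem 1 from the following two statements. Say that a set of vertices *reaches* $F\subseteq\mathcal A$ if its closure meets $F$.

**Theorem A.** *Let $0<p<1$, $r=\min(p,1-p)$ and $F\in\mathcal F$. Suppose that some open cluster reaches $F$ with positive $\mathbb P_r$-probability. Then $\mathbb P_p$-a.s. infinitely many open clusters reach $F$.*

**Theorem B.** *There is a connected, locally finite planar graph of minimum degree at least 7 with $p_c=0$, on which $1\le N<\infty$ a.s. for every $p\ge 1-10^{-4}$.*

Both are stronger than Theorem 1 requires. Theorem A also covers $r=p_{c,F}$ when $F$ is reached at criticality, and Theorem B gives the extreme value $p_c=0$.

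We use no result of [3], [6] or [7], and we reprove the Bernoulli case of [3] along the way. The probabilistic tools are:

- the zero–one laws of Kolmogorov and Lévy, and the Borel–Cantelli lemma;
- Harris's inequality [4], that decreasing events are positively correlated;
- the value $p_c=1/b$ for the $b$-ary tree.

Several ideas are borrowed. The splitting of a boundary into arcs, the coupling of two colours, and the use of tail triviality to find a deterministic end come from [3]. Centring the arms on an explored closed cluster comes from [7], and the graph $D$ in Section 5 is a version of the strip graph used there. The parity argument in Lemma 3 is Timár's [9], following Babson and Benjamini [1].

## 2. Three standard facts

**Rays.** *A connected set $C\subseteq V$ has an end $a$ in its closure if and only if it contains a ray converging to $a$.*

For the nontrivial direction, root a spanning tree of $C$. By local finiteness we can descend along a ray $z_0,z_1,\dots$ such that the subtree below each $z_n$ has $a$ in its closure. Given a finite $S$, for large $n$ this subtree avoids $S$ and meets $a(S)$, so it lies in $a(S)$. Hence $z_n\to a$.

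Thus $L$ is the union of the sets $\overline C\cap\mathcal A$ over the open clusters $C$. Such a set is nonempty exactly when $C$ is infinite.

**Tail events.** *For compact $F\subseteq\mathcal A$, the events "some open cluster reaches $F$" and "infinitely many open clusters reach $F$" have probability 0 or 1.*

They are measurable, since $C$ reaches $F$ exactly when $\operatorname{dist}(C,F)=0$. Deleting finitely many vertices affects only finitely many clusters and breaks each into finitely many pieces. So both events are tail events.

This applies to $F=\mathcal A$. It also applies to every class, because a class is the intersection of $\mathcal A$ with one closed side of each cycle.

**Cyclic order.** Let $\tau$ be a finite subtree of $G$. Walking around $\tau$ cyclically orders the edges that have exactly one endpoint in $\tau$.

> **(P)** Let $e,g,e',g'$ be four such edges, in this cyclic order. Let $J$ be a cycle consisting of $e$, a path in $\tau$, $e'$, and a path disjoint from $\tau$. (Either path may be a single vertex.) Then the interiors of $g$ and $g'$ lie on opposite sides of $J$.

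After contracting $\tau$ to a point, this is the usual fact that a cycle through a vertex of a finite plane graph divides the other edges at that vertex into two cyclic intervals, one on each side.

## 3. Proof of Theorem A

Give the vertices independent uniform labels $U_v\in[0,1]$. Call $v$ *open* if $U_v\le p$ and *blue* if $U_v>1-r$. Blue vertices are closed, and they form a percolation of density $r\le\min(p,\frac12)$. Choose a vertex $o$ such that the event
$$R=\{\text{the blue cluster of $o$ reaches }F\}$$
has positive probability. Let $N_F$ be the number of open clusters reaching $F$.

Explore the blue cluster of $o$ as follows. Put $S_0=\{o\}$. Let $C_n$ be the set of blue vertices in $S_n$, and let $S_{n+1}$ consist of $S_n$ and all neighbours of $C_n$. Each $C_n$ is connected or empty, and $\bigcup_n C_n$ is the blue cluster of $o$. With $\mathcal H_n=\sigma(C_0,\dots,C_n)$, Lévy's zero–one law gives
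$$\mathbb P(R\mid\mathcal H_n)\longrightarrow \mathbf 1_R\quad\text{a.s.}\tag{1}$$

Fix $k\ge2$ and $0<\varepsilon<1/(2k)$.

**Claim.** *If $H$ is an atom of $\mathcal H_n$ with $\mathbb P(R^c\mid H)\le(\varepsilon/2)^{2k}$, then $\mathbb P(N_F\ge k\mid H)\ge1-2k\varepsilon$.*

By (1), the total probability of such atoms tends to $\mathbb P(R)$. The claim therefore gives $\mathbb P(N_F\ge k)\ge(1-2k\varepsilon)\mathbb P(R)$. Letting $\varepsilon\to0$ and then $k\to\infty$, we get $\mathbb P(N_F=\infty)\ge\mathbb P(R)>0$. This is a tail event, so Theorem A follows.

*Proof of the claim.* Condition on $H$, and write $C=C_n$ and $S=S_n$. The event $H$ depends only on the labels in $S$, so the other labels are still independent and uniform. Let $e_1,\dots,e_m$ be the edges from $C$ to $V\setminus S$, in cyclic order around a spanning tree $\tau$ of $C$.

Call $e_i$ a *blue arm* if its outer endpoint lies in a blue cluster of $G-S$ that reaches $F$. Define *open arms* in the same way. No vertex of $S\setminus C$ is blue, so $R$ occurs if and only if there is a blue arm.

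*Step 1: alternating arms are likely.* For a set $I$ of these edges, let $f(I)$ be the conditional probability that $I$ contains no blue arm. Harris's inequality gives $f(I\cup I')\ge f(I)f(I')$. Also $f(\{e_i\})\ge1-r\ge\frac12$.

Cut the list $e_1,\dots,e_m$ greedily into consecutive intervals $I_1,\dots,I_\ell$, ending each as soon as $f(I_j)\le\varepsilon$. This leaves a possibly empty remainder with $f>\varepsilon$. Adding one edge at most halves $f$, so $f(I_j)>\varepsilon/2$. Hence
$$(\varepsilon/2)^{2k}\ \ge\ f(\{e_1,\dots,e_m\})\ >\ (\varepsilon/2)^{\ell+1},$$
and so $\ell\ge2k$.

Since $p\ge r$, the probability that $I_j$ contains no open arm is also at most $\varepsilon$. Thus, with probability at least $1-2k\varepsilon$, each of $I_1,I_3,\dots,I_{2k-1}$ contains an open arm and each of $I_2,I_4,\dots,I_{2k}$ contains a blue arm. On this event, choose one such arm from each interval.

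*Step 2: the $k$ chosen open arms lead to distinct open clusters of $G$.* Suppose that an open path joins the outer endpoints of two of them, $e$ and $e'$. This path avoids $C$, which is blue. Together with $e$, $e'$ and a path in $\tau$, it forms a cycle $J$. By (P), two of the chosen blue arms leave $\tau$ on opposite sides of $J$.

Every vertex of $J$ is open or lies in $C$. So the blue clusters of $G-S$ attached to these two arms avoid $J$, and they lie on opposite sides of it. Both reach $F$, and $F$ is disjoint from $J$. Therefore $J$ separates two points of $F$, contrary to the definition of a class. ∎

## 4. Proof of Theorem 1(i), (ii) and (iii)(a)

**Lemma 2.** *If $\mathbb P_p(N=\infty)<1$, then $L=A_1(p)$ a.s.*

*Proof.* By tail triviality, $N<\infty$ a.s. So $L$ is a.s. a finite union of closed sets, and hence closed. Take countably many closed discs whose interiors form a base of $\mathbb S^2$. The complement of $L$ is a.s. the union of those discs that miss $L$. Each disc misses $L$ with probability 0 or 1. Hence $L$ a.s. equals a deterministic set, which must be $A_1(p)$. ∎

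**Part (iii)(a)** is immediate from Lemma 2.

**Part (i).** If $p_*<p<1-p_*$, then $\min(p,1-p)>p_{c,F}$ for some class $F$. So Theorem A gives
$$N=\infty\ \text{ a.s. for every }p\in(p_*,1-p_*).\tag{2}$$
This contains the first assertion.

Now let $0<p\le\frac12$, and suppose that $\mathbb P_p(1\le N<\infty)>0$. By Lemma 2, $A_1(p)$ contains some end. Theorem A, applied to the class of that end, gives $N=\infty$ a.s., a contradiction. Together with (2), this shows that $\mathbb P_p(N=1)=0$ for all $p<1-p_*$. Thus $p_u\ge1-p_*$.

**Part (ii).** Clearly $p_c\le p_*$. If $p>p_c$, then $L\ne\emptyset$ a.s. Since $\mathcal F$ is countable, some class meets $L$ with positive probability, and hence with probability 1. So $p_*\le p$. Thus $p_*=p_c$, and the rest follows from (2) and (i). ∎

## 5. The counterexample

Joining one extra vertex to every vertex of a tree gives a planar graph with a unique infinite cluster whenever that vertex is open [7, §8.2]. That graph is not locally finite. We replace the extra vertex by a bounded-degree graph $D$ with infinitely many slits, and attach each vertex of the tree inside its own slit.

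### 5.1 The graph $D$

The vertices of $D$ are the finite words in the digits $0,\dots,6$. The *depth* $|w|$ of a word is its length, and the *root* is the empty word. There are two kinds of edges.

- A *tree edge* joins $w$ to each of its children $w0,\dots,w6$.
- A *horizontal edge* joins two lexicographically consecutive words of length $n$ whenever they have the same first $\lfloor n/2\rfloor$ digits.

**Lemma 3.** *If $p\ge1-10^{-4}$, then $D$ a.s. has finitely many infinite open clusters.*

*Proof.* The parents of the endpoints of a horizontal edge are equal or horizontally adjacent. So these endpoints and their parents form a cycle of length 3 or 4, which we call a *cell*.

Every cycle of $D$ is a sum of cells modulo 2. Indeed, adding its cell removes a horizontal edge at the cost of at most one horizontal edge of smaller depth. Repeating this leaves a finite set of tree edges with all degrees even, which must be empty.

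Call two vertices *$*$-adjacent* if they lie in a common cell. Their depths then differ by at most 1. A vertex has at most 14 $*$-neighbours: at most 3 above it, 2 beside it and 9 below it.

A *contour* is a finite $*$-connected set $K$ containing a vertex of depth at most $2|K|$. A contour of size $k$ is traced by a $*$-walk of $2k-2$ steps from such a vertex. So there are at most $7^{2k+1}14^{2k-2}\le98^{2k}$ contours of size $k$. Since $98^2(1-p)<1$, a.s. only finitely many contours are entirely closed. On this event there is no infinite $*$-connected set of closed vertices, since it would contain contours of every large size.

It now suffices to show that, on this event, every infinite open cluster $X$ not containing the root is adjacent to a closed contour. Let $Y$ be the component of the root in $D-X$, and let $K$ be the set of vertices of $Y$ adjacent to $X$. All vertices of $K$ are closed, and every path from the root to $X$ meets $K$.

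*The set $K$ is $*$-connected.* Otherwise, split it into nonempty sets $K_1,K_2$ such that no cell meets both. The edges leaving $Y$ are exactly the edges from $K$ to $X$. Each cell contains an even number of them, and either all or none of these start in $K_1$. So every cell, and hence every cycle, contains an even number of edges from $K_1$ to $X$.

Now take one edge from $K_1$ to $X$ and one from $K_2$ to $X$, and join them by a path in $Y$ and a path in $X$. The resulting cycle has exactly one edge from $K_1$ to $X$, a contradiction.

*The set $K$ is a contour.* It is closed and $*$-connected, hence finite. Let $k=|K|$, let $d$ be the least depth in $K$, and put $m=d+k$. All depths in $K$ lie in $[d,m)$. Suppose that $d>2k$.

Pick $x\in X$ of depth at least $m$, and let $u$ be its prefix of length $\lfloor m/2\rfloor\le d$. The words of length $m$ that begin with $u$ form a horizontal path. For each word $v$ of length $d$ beginning with $u$, go from the root down to $v0^k$, then along this horizontal path to the ancestor of $x$, and then down to $x$. This route must meet $K$, and it can do so only at one of $v,v0,\dots,v0^{k-1}$. Different words $v$ give different vertices of $K$, so
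$$k\ \ge\ 7^{\,d-\lfloor m/2\rfloor}\ \ge\ 7^{(d-k)/2}\ >\ 7^{k/2}\ >\ k.$$
This contradiction shows that $d\le2k$. ∎

### 5.2 Proof of Theorem B

Let $T$ be the rooted tree in which each vertex of generation $n\ge0$ has $n+7$ children. List its vertices as $t_1,t_2,\dots$, with parents before children. Let $w_i$ be the word of length $i$ whose $j$th digit is 1 if $t_j$ lies on the path from $t_1$ to $t_i$, and 0 otherwise. In particular, $w_i$ ends in 1.

Form $\Gamma$ from the disjoint union of $D$ and $T$ by joining each $t_i$ to the $i$ vertices of
$$B_i=\{w_i0^j:\ i<j\le2i\}.$$
The sets $B_i$ are finite and disjoint, so $\Gamma$ is locally finite. It is connected, and every vertex has at least 7 children in $D$ or in $T$. It contains a $b$-ary tree for every $b$, so $p_c(\Gamma)=0$.

**Planarity.** Draw $D$ with straight edges, placing $w$ at $(0.w,\,7^{-|w|})$, where $0.w$ is read in base 7. No edges cross, because passing to parents preserves the left-to-right order.

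Place $t_i$ at $(x_i,0)$, where $x_i=0.w_i$, and draw the edges of $T$ as semicircles below the axis. If $t_h$ is the parent of $t_i$, then $x_i=x_h+7^{-i}$. The points $x_1,\dots,x_{i-1}$ are multiples of $7^{-(i-1)}$, so none lies in $(x_h,x_i]$. Hence the semicircle from $t_h$ to $t_i$ crosses no earlier one.

For the remaining edges, use the open triangles
$$W_i=\{(x,y):\ 0<y<7^{-2i},\ \ x_i-y<x<x_i\}.$$
They are pairwise disjoint, since $|x_i-x_j|\ge7^{-i}$ for $j<i$.

They also avoid $D$. If an edge of $D$ has a point below height $7^{-2i}$, then its endpoints share their first $i$ digits. If this common prefix precedes $w_i$, the edge lies in $\{x+y\le x_i\}$. Otherwise it lies in $\{x\ge x_i\}$.

Finally, $t_i$ and $B_i$ lie on the vertical side of $W_i$. So the edges from $t_i$ to $B_i$ can be drawn as nested arcs inside $W_i$.

**Finitely many infinite clusters.** Let $p\ge1-10^{-4}$. Call $v\in\bigcup_iB_i$ *anchored* if $v$ is open and its child $v2$ starts an infinite descending open path. This has a probability $c>0$ that does not depend on $v$, because $7p>1$. These words $v$ use only the digits 0 and 1, so the events depend on disjoint sets of vertices and are independent.

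Call $t_i$ *bad* if no vertex of $B_i$ is anchored. This has probability $(1-c)^i$, so a.s. only finitely many $t_i$ are bad.

Consider an infinite open cluster of $\Gamma$ with no bad vertex. If it avoids $T$, it is an infinite open cluster of $D$. If it contains some $t_i$, it contains an anchored vertex, and hence an infinite open cluster of $D$. Therefore, by Lemma 3,
$$N(\Gamma)\le N(D)+\#\{\text{bad vertices}\}<\infty\quad\text{a.s.}$$
Also $N(\Gamma)\ge1$ a.s., since $p>p_c$. ∎

### 5.3 Proof of Theorem 1(iii)(b)

Take $\Gamma$ and $p=1-10^{-4}$, which lies in $(\frac12,1-p_c)=(\frac12,1)$. Since $1\le N<\infty$ a.s., some fixed finite connected set meets all infinite open clusters with positive probability. Opening that set leaves exactly one infinite cluster. So $\mathbb P_p(N=1)>0$, and $p_u\le p<1-p_c$. By part (ii), every Freudenthal embedding of $\Gamma$ has uncountably many classes. This completes the proof of Theorem 1. ∎

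**Remark (bounded degrees).** Theorem 1 does not ask for bounded degrees, but a small change provides them. Fix $p=1-10^{-4}$, and let $T$ be the $b$-ary tree with $b>10^4$, so that $p<1-p_c$. Choose $s$ with $b(1-c)^s<1$, and take
$$B_i=\{w_i0^j:\ n_i<j\le n_i+s\},\qquad n_i\ge i.$$
The same drawing works, and the bad vertices now form a subcritical percolation on $T$.

The finite open clusters of $D$ that meet $B_1\cup\dots\cup B_{i-1}$ have finite union. So we can choose $n_i$ inductively such that this union meets $B_i$ with probability at most $2^{-i}$. Then a.s. only finitely many open clusters of $D$ are infinite or meet two of the sets $B_i$. An open cluster of $\Gamma$ that contains none of these meets $T$ in a connected, possibly empty, set of bad vertices. That set is finite, and hence so is the cluster. Thus again $N<\infty$ a.s.

## References

1. E. Babson and I. Benjamini, *Cut sets and normed cohomology with applications to percolation*, Proc. Amer. Math. Soc. 127 (1999), 589–597.
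2. I. Benjamini and O. Schramm, *Percolation beyond $\mathbb Z^d$, many questions and a few answers*, Electron. Commun. Probab. 1 (1996), 71–82.
3. A. Glazman, M. Harel and N. Zelesko, *Planar percolation and the loop O(n) model*, arXiv:2508.20917.
4. T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960), 13–20.
5. J. Haslegrave and C. Panagiotis, *Site percolation and isoperimetric inequalities for plane graphs*, Random Structures Algorithms 58 (2021), 150–163.
6. Z. Li, *Planar site percolation via tree embeddings*, arXiv:2304.00923.
7. Z. Li, *Planar site percolation, end structure, and the Benjamini–Schramm conjecture*, arXiv:2601.09958 (2026). This record also appears under the title *Planar site percolation: the Benjamini–Schramm minimum-degree conjecture and the cluster-count phase diagram*. I have not seen the text bearing that title, and all comparisons here refer to the first.
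8. J. P. MacManus, *Accessibility, planar graphs, and quasi-isometries*, arXiv:2310.15242.
9. Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. 141 (2013), 475–480.
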